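\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\title{A nonzero homogeneous D-solution\\ of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leray's uniqueness problem asks whether an unforced steady Navier--Stokes flow in an unbounded domain must be zero if it has finite Dirichlet integral and vanishes on the boundary and at infinity. We show that the answer is negative in general, even when it is positive for the Stokes equations. We construct a smooth domain, obtained from $\R^3$ by removing disjoint balls of arbitrarily small total area, which carries a nonzero solution of this kind. The solution decays like $|x|^{-2/3}$ up to a power of the logarithm, so it lies in $L^q$ for every $q>9/2$. In the same domain every such solution in $L^{9/2}$ vanishes. Thus Galdi's exponent $9/2$ is sharp there. The problem in $\R^3$ itself remains open.
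\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be an unbounded domain with smooth boundary. A \emph{homogeneous D-solution} in $\Omega$ is a smooth solution of
\begin{equation}\label{NS}
\left\{\begin{aligned}
&-\Delta u+u\cdot\na u+\na p=0,\qquad \dv u=0\quad\text{in }\Omega,\\
&u|_{\p\Omega}=0,\qquad \lim_{|x|\to\infty}u(x)=0,\qquad \int_\Omega|\na u|^2dx<\infty .
\end{aligned}\right.
\end{equation}
The class goes back to Leray \cite{Le}. Formally, multiplying the equation by $u$ gives $\int|\na u|^2=0$. But the Dirichlet integral does not control the energy flux from infinity, which leaves the question:

\medskip
\centerline{\it Must every solution of \eqref{NS} vanish?}
\medskip

Carrillo, Pan, Zhang and Zhao \cite{CPZZ} state this question for general noncompact domains. They answer it positively for bounded flows in a slab and for axially symmetric flows that are periodic along the axis. Their results were extended in \cite{Ts,BGWX}.

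In $\R^3$ the known answers are conditional. Galdi \cite[Theorem X.9.5]{Ga} proved vanishing when $u\in L^{9/2}$, which corresponds to the decay rate $|x|^{-2/3}$. Refinements and other criteria are due to Chae and Wolf \cite{CW}, Seregin \cite{Se}, Kozono, Terasawa and Wakasugi \cite{KTW}, and Wang and Yang \cite{WY}. Recently Wu \cite{Wu} went beyond the corresponding exponent $9/5$ for the vorticity; see also Llerena \cite{Ll}. As noted in \cite{Wu}, no vanishing theorem is known under the sole condition $u\in L^q$ with $q>9/2$.

In the negative direction there is a classical linear obstruction, found by Heywood \cite{He} and studied by Ladyzhenskaya and Solonnikov \cite{LS}. In a domain with several wide outlets, a pressure difference at infinity drives a flux from one outlet to another. The Stokes equations then already have nonzero D-solutions, and these cannot be approximated by compactly supported solenoidal fields. The real content of the question is whether the \emph{nonlinear} term can sustain a flow when this obstruction is absent. We know of no earlier example. Our first two theorems give one.

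\begin{theorem}\label{T1}
There is an absolute constant $\gamma$ with the following property. For every $\delta>0$ there is a locally finite family of disjoint closed balls, of total surface area less than $\delta$, whose complement $\Omega\subset\R^3$ carries a solution $u\not\equiv0$ of \eqref{NS}. This solution is smooth on $\overline\Omega$ and satisfies
\begin{equation}\label{decay}
|u(x)|\le C(2+|x|)^{-2/3}\log^\gamma(2+|x|).
\end{equation}
In particular $u\in L^q(\Omega)$ for all $q>9/2$.
\end{theorem}

\begin{theorem}\label{T2}
The domain constructed for Theorem \ref{T1} also has the following properties.

{\rm(i)} Every solenoidal field $v$ with $\na v\in L^2(\Omega)$ and $v|_{\p\Omega}=0$ is a limit, in the norm $\|\na\cdot\|_{L^2}$, of solenoidal fields in $C_c^\infty(\Omega)$. In particular, every homogeneous D-solution of the Stokes equations in $\Omega$ is zero.

{\rm(ii)} Every solution of \eqref{NS} that belongs to $L^{9/2}(\Omega)$ is zero.
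\end{theorem}

\begin{remark}\rm
The domain is simply connected and has one end. By (i), our solution belongs to the completion of the solenoidal test fields, and still it violates the energy inequality. By (ii), the condition $u\in L^q$ forces vanishing in $\Omega$ for $q=9/2$ and for no larger $q$.
\end{remark}

\begin{remark}\rm
We use infinitely many balls, and we do not decide the question for $\R^3$ or for exterior domains. The theorems do show that an argument passing the exponent $9/2$ in $\R^3$ must use something that fails in our domain. One such tool is the sign of the head pressure $Q=p+\frac12|u|^2$, which is not available in the presence of a no-slip boundary.
\end{remark}

The main step is a flow in the whole space with a positive, nearly scalar friction.

\begin{theorem}\label{T3}
For every $\kappa\in(0,1)$ there exist, on $\R^3$, a smooth solenoidal field $u_*$ without zeros, smooth functions $p_*$ and $m>0$, and a smooth symmetric matrix field $M_*$ such that
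\begin{equation}\label{Br}
-\Delta u_*+u_*\cdot\na u_*+\na p_*+M_*u_*=0,\qquad \|M_*-mI\|\le\kappa m .
\end{equation}
The field $u_*$ satisfies \eqref{decay} and $\int_{\R^3}(|\na u_*|^2+M_*u_*\cdot u_*)\,dx<\infty$. Moreover, there are radii $R_k\ge1$ with $R_{k+1}\ge100R_k$, and numbers $m_k$, $k\ge k_0$, such that
\begin{equation}\label{shell}
R_k^{-2}\le m_k\le m(x)\le 2m_k\qquad\text{for } 6R_k\le|x|\le9R_k .
\end{equation}
\end{theorem}

Here is the plan of the proofs. For Theorem \ref{T3} we need a pair $(u,p)$ whose residual $\Delta u-u\cdot\na u-\na p$ points almost in the direction of $u$. As with the subsolutions of convex integration \cite{DS}, an equation has become an open condition. We begin with an axially symmetric flow along which $Q$ decreases. The energy it draws from infinity is the flux of $-Q$ in its wake. Two difficulties arise.

First, the wake must be diluted as the flow slows down, and friction cannot raise $Q$. We dilute it by weak, rapidly oscillating shear flows. This is Taylor dispersion \cite{Ta}, with alternating directions as in \cite{AV}.

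Second, the residual has a large component orthogonal to $u$. We balance it by pressure jumps across thin, nearly impermeable vanes placed along streamlines. Each vane is surrounded by an explicit boundary layer, which only has to satisfy an inequality of Prandtl type, in the spirit of the comparison functions in \cite{OS}.

For Theorem \ref{T1} we replace the friction by small obstacles, one spherical shell at a time. That small obstacles produce friction is Brinkman's law; see \cite{Al,DGR,HMS}. We prove the form of it that we need. The error made in one shell is moved into the friction of the next, and unique continuation takes care of a possible cokernel. Theorem \ref{T2} follows from \eqref{shell} and a restriction argument of the kind used in \cite{Al}.

We write $x=(x',z)$, $r=|x'|$, and $B(x,R)$ for a ball, with $B_R=B(0,R)$. The notation $a\ls b$ means $a\le Cb$, and $a\approx b$ means $a\ls b\ls a$. We fix an even function $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ near $[-1,1]$; for vectors, $\beta(\xi)=\beta(|\xi|)$. Velocity fields are extended by zero into obstacles. We denote by $\mathcal B$ Bogovskii's right inverse of the divergence on a spherical shell. It maps mean-zero functions in $L^q$ to $W_0^{1,q}$, and those in $C_c^\infty$ to $C_c^\infty$, with scale invariant bounds \cite[Section III.3]{Ga}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4. Section 4 is independent of the others.

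\section{Proof of Theorem \ref{T1}}

\subsection{Friction produced by pairs of balls}

If $v$ is solenoidal in $B(x_0,2a)$, put $\chi=\beta((x-x_0)/a)$ and $v^\flat=\chi v-\mathcal B(\na\chi\cdot v)$. We call $v^\flat$ the \emph{truncation of $v$ at radius $a$}. It is solenoidal, equals $v$ in $B(x_0,a)$, vanishes outside $B(x_0,2a)$, and
\begin{equation}\label{trunc}
\int_{a<|x-x_0|<2a}|\na v^\flat|^2\ls\int_{a<|x-x_0|<2a}\big(|\na v|^2+a^{-2}|v|^2\big).
\end{equation}

For a unit vector $e$, let $K(e)\subset B_1$ be the union of the two closed balls of small radius $\varrho$ centered at $\pm e/2$. Its resistance matrix $A(e)$ is given by
\[
\xi\cdot A(e)\xi=\inf\Big\{\int|\na w|^2:\ w\in H^1(\R^3)\text{ compactly supported},\ \dv w=0,\ w=\xi\text{ on }K(e)\Big\}.
\]
The classical two-sphere expansion \cite[Chapter 6]{HB} reads
\[
A(e)=12\pi\varrho\big(I-\tfrac34\varrho(I+e\otimes e)+O(\varrho^2)\big).
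\]
Using also the symmetry of $K(e)$, we fix $\varrho$ so that $A(e)=\alpha_1I-\alpha_2e\otimes e$ with $0<\alpha_2<\alpha_1$. For an orthonormal frame $(e_i)$, the map $(c_i)\mapsto\sum c_iA(e_i)$ is an isomorphism onto the matrices diagonal in that frame. It sends $(1,1,1)$ to a positive multiple of $I$. Hence there is an absolute $\kappa\in(0,1/4)$ such that, for symmetric $M$,
\begin{equation}\label{cone}
\|M-mI\|\le2\kappa m\quad\Longrightarrow\quad M=\sum_{i=1}^3c_iA(e_i),\qquad c_i\approx m,
\end{equation}
where the $e_i$ are eigenvectors of $M$. We apply Theorem \ref{T3} with this $\kappa$.

Let $\Sigma$ be a spherical shell compactly contained in a ball $B$, and let $M$ be continuous with $\|M-mI\|\le2\kappa m$. Tile $\R^3$ by cubes of side $\ve$, grouped in blocks of three. For each block with closure in $\Sigma$, decompose the value of $M$ at its center by \eqref{cone} and assign one term to each cube. In a cube $\cQ_j$, with center $x_j$ and term $c_jA(e_j)$, place the particle
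\[
K_j=x_j+a_jK(e_j),\qquad a_j=3c_j\ve^3\approx m(x_j)\ve^3 .
\]
Then $\sum_ja_j\ve^{-3}A(e_j)1_{\cQ_j}\to M1_\Sigma$ weakly-$*$ in $L^\infty$ as $\ve\to0$. If $\xi_j$ is the mean of $v$ over $\cQ_j$, the inequalities of Hardy and Poincar\'e give
\begin{equation}\label{Hardy}
\int_{\cQ_j}\frac{|v-\xi_j|^2}{|x-x_j|^2}\ls\int_{\cQ_j}|\na v|^2 .
\end{equation}

\begin{lemma}\label{Gamma}
Put $\mathcal E(v)=\int_B|\na v|^2+\int_\Sigma Mv\cdot v$.

{\rm(i)} If $v^\ve\rightharpoonup v$ in $H^1(B)$, and $v^\ve$ is solenoidal and vanishes on all $K_j$, then $\liminf\int_B|\na v^\ve|^2\ge\mathcal E(v)$.

{\rm(ii)} For each solenoidal $v\in H^1(B)$ there is such a sequence, equal to $v$ outside $\Sigma$, with $\int_B|\na v^\ve|^2\to\mathcal E(v)$.
\end{lemma}

\begin{proof}
(i) Let $\xi_j$ be the means of $v^\ve$, and fix an integer $L$. By \eqref{Hardy}, on one of the shells $2^ia_j<|x-x_j|<2^{i+1}a_j$, $0\le i<L$, the integral of $|\na v^\ve|^2+|v^\ve-\xi_j|^2/|x-x_j|^2$ is at most $CL^{-1}\int_{\cQ_j}|\na v^\ve|^2$. Truncating $\xi_j-v^\ve$ there gives a competitor in the definition of the resistance. Thus
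\[
a_j\,\xi_j\cdot A(e_j)\xi_j\le\int_{B(x_j,2^La_j)}|\na v^\ve|^2+\frac CL\int_{\cQ_j}|\na v^\ve|^2 .
\]
The sum of the left sides tends to $\int_\Sigma Mv\cdot v$, because $\sum\xi_j1_{\cQ_j}\to v$ in $L^2(\Sigma)$. The union of the balls $B(x_j,2^La_j)$ has measure tending to zero. So the integral of $|\na v^\ve|^2$ over its complement has lower limit at least $\int_B|\na v|^2$. Add the two bounds and let $L\to\infty$.

(ii) Now let $\xi_j$ be the means of $v$. Given $\eta>0$, there are $L=L(\eta)$ and solenoidal fields $w_j$, supported in $B(x_j,La_j)$ and equal to $\xi_j$ on $K_j$, with $\int|\na w_j|^2\le(1+\eta)a_j\xi_j\cdot A(e_j)\xi_j$. Put
\[
v^\ve=v-\sum_j\big((v-\xi_j)^\flat+w_j\big),
\]
with truncation about $x_j$ at radius $a_j$. This field vanishes on each $K_j$. The total Dirichlet integral of the truncations is at most
\[
C\sum_j\int_{B(x_j,2a_j)}\big(|\na v|^2+a_j^{-2}|v-\xi_j|^2\big).
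\]
This expression is $\ls\|\na v\|_{L^2}^2$ by \eqref{Hardy}, and it tends to zero for smooth fields. Hence it tends to zero for every $v\in H^1$. Since the support of $v^\ve-v$ has measure tending to zero, $v^\ve\rightharpoonup v$ and $\limsup\int|\na v^\ve|^2\le(1+\eta)\mathcal E(v)$. A diagonal choice finishes the proof.
\end{proof}

\subsection{Replacing the friction in one shell}

Put $r_{k_0-1}=0$ and $r_k=40R_k$ for $k\ge k_0$. We construct inductively a finite union $\cO_k\subset B_{r_k}$ of disjoint closed balls, a smooth symmetric $M_k$ with $\|M_k-mI\|\le2\kappa m$, and a continuous solenoidal $u_k\in H^1_{\rm loc}(\R^3)$, such that
\begin{equation}\label{state}
\begin{aligned}
&-\Delta u_k+u_k\cdot\na u_k+\na p_k+1_{\{|x|>r_k\}}M_ku_k=0\ \text{ in }\R^3\setminus\cO_k,\qquad u_k=0\text{ on }\cO_k,\\
&(u_k,p_k,M_k)=(u_*,p_*,M_*)\quad\text{for }|x|\ge r_k+2 .
\end{aligned}
\end{equation}
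For $k=k_0-1$ we take $(u_*,p_*,M_*)$ and no balls. Suppose step $k-1$ is done, and call its data $(u,p,M,\cO)$. Set
\[
\Sigma=\{r_{k-1}<|x|<r_k\},\qquad \cC=\{r_k+1<|x|<r_k+2\},\qquad B=B_{r_k+2},
\]
and place particles $K_j$ in $\Sigma$ as above. In this subsection constants may depend on $k$ unless they are called absolute.

Let $W_0$ be the space of solenoidal fields in $H^1_0(B)$ that vanish on $\cO$. Let $W_\ve$ be the subspace of those that also vanish on all $K_j$. Define
\[
b_0(v,\phi)=\int_B\na v:\na\phi+\int_{B\setminus B_{r_{k-1}}}Mv\cdot\phi,\qquad
b_\ve(v,\phi)=\int_B\na v:\na\phi+\int_{B\setminus B_{r_k}}Mv\cdot\phi .
\]
Fix a smooth solenoidal $g$ that equals $u$ near $\p B$ and vanishes in $B_{r_k+1}$. For $\ve\ge0$, $v\in L^4(B)$ and $y\in C_c^\infty(\cC)$, let $S_\ve(v,y)$ be the minimizer over $w\in g+W_\ve$ of
\[
\tfrac12b_\ve(w,w)-\int_B\big(v\otimes v:\na w+y\cdot w\big).
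\]
Thus $u=S_0(u,0)$. On bounded subsets of $L^4\times L^2$, the maps $S_\ve$ are bounded and Lipschitz with values in $H^1$, uniformly in $\ve$. By Lemma \ref{Gamma} and the uniqueness of the limiting minimizer, $S_\ve(v,y)\to S_0(v,y)$ weakly in $H^1$, hence in $L^4$. The convergence in $L^4$ is therefore uniform on compact sets.

\begin{lemma}\label{fix}
For small $\ve$ there are solutions of $u^\ve=S_\ve(u^\ve,y^\ve)$ such that $u^\ve$ is bounded in $H^1(B)$, $u^\ve\to u$ in $L^4(B)$, and $y^\ve\to0$ in a fixed finite-dimensional subspace $Y\subset C_c^\infty(\cC)$.
\end{lemma}

\begin{proof}
Define $\mathcal Tw,\mathcal Gy\in W_0$ by
\[
b_0(\mathcal Tw,\phi)=\int(u\otimes w+w\otimes u):\na\phi,\qquad b_0(\mathcal Gy,\phi)=\int y\cdot\phi\qquad(\phi\in W_0).
\]
The operator $\mathcal T$ is compact on $L^4$, so $I-\mathcal T$ has closed range of finite codimension. Suppose that $\lambda\in(L^4)^*$ annihilates this range and every $\mathcal Gy$. Choose $\phi\in W_0$ with $\lambda=b_0(\cdot,\phi)$ on $W_0$. Then $\phi=0$ in $\cC$, and
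\begin{equation}\label{adj}
\lambda(w)=\lambda(\mathcal Tw)=\int(u\otimes w+w\otimes u):\na\phi\qquad(w\in L^4).
\end{equation}
In particular, in $B\setminus\cO$,
\[
-\Delta\phi+\na\pi+1_{\{|x|>r_{k-1}\}}M\phi=u\cdot\na\phi+\textstyle\sum_iu_i\na\phi_i .
\]
Here $u\in C^1(B\setminus\cO)$ by elliptic regularity. Take the curl and use $\Delta\phi=-\operatorname{curl}\operatorname{curl}\phi$. For $|x|>r_{k-1}$, the vector $\Phi=(\phi,\operatorname{curl}\phi)\in H^2_{\rm loc}$ then satisfies $|\Delta\Phi|\ls|\Phi|+|\na\Phi|$ locally. A solution of such an inequality on a connected open set is zero if it vanishes on an open subset \cite{Ar}. Hence $\phi=0$ for $|x|>r_{k-1}$. The friction term is then identically zero, and the same argument applies on the connected set $B\setminus\cO$. So $\phi=0$, and $\lambda=0$ by \eqref{adj}.

It follows that, for some finite-dimensional $Y$, the map $(w,y)\mapsto w-\mathcal Tw-\mathcal Gy$ from $L^4\times Y$ to $L^4$ has a bounded linear right inverse $f\mapsto(w,y)$. Put
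\[
\Psi_\ve(f)=S_\ve(u+w,y)-u-\mathcal Tw-\mathcal Gy .
\]
A fixed point of $\Psi_\ve$ gives $u+w=S_\ve(u+w,y)$. We have $\|\Psi_0(f)\|_{L^4}\ls\|f\|^2_{L^4}$, and $\|\Psi_\ve(f)\|_{H^1}\le C_1$ when $\|f\|_{L^4}\le1$. For each small $\eta$, the set $\{\|f\|_{L^4}\le\eta,\ \|f\|_{H^1}\le C_1\}$ is convex and compact in $L^4$. It is mapped into itself by $\Psi_\ve$ once $\ve$ is small. Apply Schauder's theorem, and let $\eta\to0$ slowly with $\ve$.
\end{proof}

\begin{lemma}\label{sup}
The fields $u^\ve$ converge to $u$ uniformly on compact subsets of $\overline B\setminus\overline\Sigma$, and with all derivatives on compact subsets of $\cC$. There is an absolute constant $C_0\ge1$ such that, for each $\eta>0$ and all small $\ve$, $|u^\ve|\le C_0|u|+\eta$ in $B$.
\end{lemma}

The proof is given in the Appendix.

We now return to $u$ inside $\cC$. Let $\chi$ be a radial cutoff that passes from $1$ to $0$ in a shell compactly contained in $\cC$. Normalize the pressure $p^\ve$ so that $p^\ve\to p$ in $\cC$, and put
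\[
u_k=u+\chi(u^\ve-u)-\mathcal B\big(\na\chi\cdot(u^\ve-u)\big),\qquad p_k=p+\chi(p^\ve-p),\qquad \cO_k=\cO\cup\bigcup_jK_j .
\]
Then $-\Delta u_k+u_k\cdot\na u_k+\na p_k+1_{\{|x|>r_k\}}Mu_k=-f$ in $\R^3\setminus\cO_k$, where $f\in C_c^\infty(\cC)$ tends to zero uniformly. In $\cC$ we have $M=M_*$ and $u=u_*\ne0$. So, for small $\ve$, \eqref{state} and the bound on $M_k$ hold with
\[
M_k=M+\frac{f\otimes u_k+u_k\otimes f}{|u_k|^2}-\frac{(f\cdot u_k)\,u_k\otimes u_k}{|u_k|^4}.
\]
Given $\eta_k>0$, we fix $\ve\le1/10$ so small that $m\ve^2\le1$ on $\Sigma$, $10a_j\le\ve$, the new balls have total area at most $\eta_k$ (it is $O(\ve^3)$), and
\begin{equation}\label{step}
\|u_k-u_{k-1}\|_{L^4}\le\eta_k,\qquad |u_k|\le C_0|u_{k-1}|+\eta_k,\qquad |u_k-u_{k-1}|\le\eta_k\ \text{ in }B_{r_{k-2}} .
\end{equation}
The last condition is omitted in the first two steps.

\subsection{Passage to the limit}

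Choose $\eta_k\le2^{-k}/r_{k+1}$ with $\sum\eta_k<\min(\delta,\|u_*\|_{L^4(B_1)})$, and let $\Omega=\R^3\setminus\bigcup\cO_k$. By \eqref{step}, $u_k$ converges locally uniformly to a field $u\not\equiv0$.

Test \eqref{state} with $u_k$, and \eqref{Br} with $u_*$, on a large ball. The boundary terms agree, so
\[
\int_{\R^3}|\na u_k|^2+\int_{|x|>r_k}M_ku_k\cdot u_k=\int_{\R^3}\big(|\na u_*|^2+M_*u_*\cdot u_*\big).
\]
Hence $\na u\in L^2$, and $u$ is a weak solution of the Navier--Stokes equations in $\Omega$ that vanishes on the balls. By the standard regularity theory \cite{Ga} it is smooth on $\overline\Omega$.

If $r_{k-1}\le|x|<r_k$, then $u_j(x)=u_*(x)$ for $j\le k-2$. Use the second inequality of \eqref{step} for the steps $k-1,k,k+1$, and the third for all later steps. This gives
\[
|u(x)|\le C_0^3|u_*(x)|+C\sum_{j\ge k-1}\eta_j\le C_0^3|u_*(x)|+C/r_k ,
\]
and \eqref{decay} follows. \qed

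\section{Proof of Theorem \ref{T2}}

Let $v$ be as in (i). Put $R=R_k$, $S=\{7R<|x|<8R\}$ and $\delta_k=\|\na v\|_{L^2(|x|>6R)}$, so that $\delta_k\to0$. Below, $j$ runs over the cubes of step $k$ that meet $S$. They cover $S$, and $a_j\approx m_k\ve^3$ by \eqref{shell}.

Since $v=0$ on $K_j$, inequality \eqref{Hardy} gives $a_j|\xi_j|^2\ls\int_{\cQ_j}|\na v|^2$. Together with Poincar\'e's inequality and $m_k\ve^2\le1$, this yields
\begin{equation}\label{Poi}
m_k\int_{\cQ_j}|v|^2\ls\int_{\cQ_j}|\na v|^2 .
\end{equation}
Let $\chi$ be a radial cutoff that passes from $1$ to $0$ in $S$, with $|\na\chi|\ls1/R$. Set
\[
w=\mathcal B(\na\chi\cdot v),\qquad v_1=\chi v-w,\qquad v_2=v_1-\sum_j(v_1)_j^\flat,
\]
where $(v_1)^\flat_j$ is the truncation about $x_j$ at radius $a_j$. We have $\|\na w\|_{L^q}+R^{-1}\|w\|_{L^q}\ls R^{-1}\|v\|_{L^q(S)}$ for $q=2,3$. By \eqref{trunc}, \eqref{Hardy}, \eqref{Poi} and $R^{-2}\le m_k$,
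\begin{equation}\label{restr}
\sum_j\int|\na(v_1)^\flat_j|^2\ls\sum_j\int_{\cQ_j}\big(|\na v_1|^2+m_k|v_1|^2\big)\ls\delta_k^2 .
\end{equation}
Hence $\|\na(v-v_2)\|_{L^2}\ls\delta_k$. The field $v_2$ is solenoidal and lies in $H_0^1$ of the bounded smooth domain $\Omega\cap B_{r_k}$. It is therefore an $H^1$ limit of solenoidal test fields \cite[Section III.4]{Ga}. This proves the density statement. If $v$ solves the Stokes equations, then $\int\na v:\na v_2=0$, and letting $k\to\infty$ gives $v=0$.

For (ii), let $v\in L^{9/2}$ solve \eqref{NS}. Testing with $v_2$ gives
\[
\int\na v:\na v_2=\frac12\int|v|^2v\cdot\na\chi-\int v\otimes v:\na w-\sum_j\int v\otimes v:\na(v_1)^\flat_j .
\]
The first two terms on the right are $\ls R^{-1}\int_S|v|^3\ls\|v\|^3_{L^{9/2}(S)}$. Since $v=0$ on $K_j$,
\begin{equation}\label{L4}
\|v\|^2_{L^4(B(x_j,2a_j))}\ls a_j^{1/2}\|\na v\|^2_{L^2(B(x_j,2a_j))}.
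\end{equation}
So the last term is $\ls\delta_k^3$ by \eqref{restr}. Letting $k\to\infty$, we obtain $\int|\na v|^2=0$. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{Scales and the basic flow}

Let $N$ be a large absolute integer, fixed below. Put $n=2N$ and
\[
R_k=(k!)^3,\qquad U_k=k^{3N}R_k^{-2/3},\qquad \Lambda_k=U_k^{1/2}R_k .
\]
Both $U_k/U_{k+1}$ and $\Lambda_{k+1}/\Lambda_k$ equal $k^2(1+o(1))$. We work with $k\ge k_0$, where $k_0$ is chosen last. All asymptotic statements refer to $k\to\infty$ and are uniform in $x$ and $k_0$.

In the \emph{$k$-th units}, lengths are divided by $R_k$, velocities by $U_k$ and pressures by $U_k^2$. The viscosity becomes $\nu=(U_kR_k)^{-1}\le1/k!$. We shall use the numbers
\begin{equation}\label{par}
\ell=\Lambda_{k-n}/\Lambda_k\approx k^{-4N},\qquad h=(U_k\Lambda_{k-n})^{-2}\approx k^{-N},\qquad\text{for which}\quad U_k^3R_k^2\,h\ell^2=1 .
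\end{equation}
A function is \emph{tame} if it and each of its derivatives are bounded by powers of $k$. A quantity is \emph{negligible} if it is $O(k^{-C})$ for every $C$; positive powers of $\nu$ are negligible. The letter $c$ in an exponent denotes absolute constants that are \emph{independent of $N$}. Finitely many of them occur, and we take $N>2c+20$ for the largest.

For a solenoidal $u$ put
\begin{equation}\label{F}
F=F[u,p]=\nu\Delta u-u\cdot\na u-\na p,\qquad\text{so that}\quad F\cdot u=\nu u\cdot\Delta u-u\cdot\na Q .
\end{equation}
Let $\cD_k=\{7R_k\le|x|\le7R_{k+1}\}$ for $k>k_0$, and $\cD_{k_0}=\overline B_{7R_{k_0+1}}$. On a subset of $\cD_k$, in the $k$-th units, we call $(u,p)$
\begin{itemize}
\item \emph{regular} if it is tame, axially symmetric without swirl, and $u^z\ge|u|/2\ge k^{-C}$, $F\cdot u\ge k^{-C}$ for some $C$;
\item \emph{aligned} if $u\ne0$, $F\ne0$, and the angle between $u$ and $F$ is $o(1)$.
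\end{itemize}
Our goal is a pair that is aligned everywhere.

A stream function $\psi(r,z)$ defines the velocity $\mathbf u[\psi]=r^{-1}(\psi_re_z-\psi_ze_r)$. Choose a smooth $U(\rho)$ that equals $U_{k_0}$ on $[0,R_{k_0}]$ and $U_k$ on $[R_k,30R_k]$, with $0\le-\rho U'\le U$ and with $(\rho\p_\rho)^j\log U$ bounded for each $j\ge1$. This is possible because $U_k/U_{k+1}\approx k^2$ while $R_{k+1}/R_k\approx k^3$. Put
\[
\psi_0=\tfrac12r^2U(|x|),\qquad u_0=\mathbf u[\psi_0],\qquad X=U(|x|)^{1/2}x' .
\]
Then $U/2\le u_0^z\le U$, $|u_0^r|\le U/4$ and $u_0\cdot\na X=0$.

We shall take $p_0=-\frac12|u_0|^2-H$, where the head deficit $H$ increases along streamlines outside certain thin cylinders. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,-2]$, $\theta=1$ on $[2,\infty)$ and $\theta'=1/4$ on $[-1,1]$. For $j\ge k_0$ set
\[
E_j(X,z)=j^{-2}\Lambda_j^{-2}\,\theta(z/R_j)\,\beta(X/\Lambda_j).
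\]
Terms with index $j<k_0$ are omitted throughout. Since $\rho^2U(\rho)$ increases, $E_j$ is an affine function of $z$ for $|x|\le R_j$, and $E_j=1_{\{z>0\}}E_j(X,\infty)$ for $|x|\ge3R_j$.

In the $k$-th units let $\xi=x'/\ell$ and $\mathcal Z_k=\{|\xi|\le1,\ 12\le z\le21\}$. Across this cylinder $H$ will change by a radial function $D_k(X)$. We define $f_k$, $f_k^+$ and $D_k$ recursively by
\begin{align*}
\Lambda_{k-n}^{-2}f_k(X/\Lambda_{k-n})&=\sum_{j<k-n}E_j(X,\infty)+\sum_{j<k}D_j(X),\\
f_k^+(\xi)&=\beta(16\xi)\big(e^{\Delta_\xi/k}f_k(\xi)+c_k\big),\\
D_k(X)&=\Lambda_{k-n}^{-2}\big(f_k^+-f_k+8k^{-2}\beta(2\,\cdot)\big)(X/\Lambda_{k-n}),
\end{align*}
where the constant $c_k$ makes $\int_{\R^2}f_k^+=\int_{\R^2}f_k$. Thus $f_k$ is the narrow part of the wake entering $\mathcal Z_k$, and $f_k^+$ is its diluted form.

The function $f_{k+1}$ is obtained from $f_k^++8k^{-2}\beta(2\,\cdot)+(k-n)^{-2}\beta$ by a mass preserving contraction of ratio $k^2(1+o(1))$. By induction $f_k\ge0$, $c_k\ge0$ and $\int f_{k+1}\le\int f_k+Ck^{-2}$. The heat kernel bounds from $L^1$ to $C^j$ show that $c_k$ is negligible and that
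\begin{equation}\label{fk}
\int f_k\le1,\qquad \operatorname{supp}f_k\subset\{|\xi|\le3k^{-2}\},\qquad |\na^jf_k|+|\na^jf_k^+|\le C_jk^{5+3j}.
\end{equation}

Outside the cylinders define
\[
H=\sum_jE_j(X,z)+\sum_k1_{\{z>16R_k\}}D_k(X).
\]
On $\cD_k\setminus\mathcal Z_k$ this function is tame by \eqref{fk}, and $u_0\cdot\na H\ge u_0^z\p_zE_{k+2}$. So, by \eqref{F}, $(u_0,p_0)$ is regular there.

We record the form of $H$ in the $k$-th units. For $3\le|x|\le12$, where $u_0=e_z$,
\begin{equation}\label{H}
H=H_0+\mu z+1_{\{z>0\}}W(r^2/2),\qquad 0\le H_0\ls h\ell^2,\qquad \mu\approx k^{-9}h\ell^2 .
\end{equation}
The affine part comes from the $E_j$ with $j>k$. The wake $W\ge0$ is the sum of $hf_k(\xi)$ and the contributions of $E_{k-n},\dots,E_k$; the latter are constant for $|\xi|\le1$. Moreover
\begin{equation}\label{W}
W(s)=0\ \text{ for }s\ge2,\qquad \int_0^\infty W\,ds\ls h\ell^2,\qquad |W|+|sW'|+|s^2W''|\ls hk^c .
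\end{equation}
The next three subsections use the $k$-th units. Auxiliary notation is local to each of them.

\subsection{Shells with nearly constant friction}

We modify the pair in $4\le|x|\le11$, turning the wake into a velocity deficit. Let $s=r^2/2$, and solve
\[
\Phi'=\sqrt{1-2W(\Phi)},\qquad\Phi(0)=0 .
\]
Put $w=1_{\{z>0\}}(\Phi'(s)-1)$. By \eqref{W}, $|w|+|r\p_rw|\ls hk^c$, and $\Phi(s)=s-\sigma$ for $s\ge3$, where $0\le\sigma\ls h\ell^2$. Hence
\[
\psi_1=\Phi(s)+\frac\sigma2\Big(1-\frac z{|x|}\Big)\quad(z>0),\qquad \psi_1=s-\frac\sigma2\Big(1+\frac z{|x|}\Big)\quad(z\le0)
\]
is smooth in this region and vanishes on the axis. Its velocity is $u_1=(1+w)e_z+V$, with $V=\sigma x/(2|x|^3)$. Take $p_1=-\frac12|e_z+V|^2-H_0-\mu z$. Since $e_z+V$ is a gradient and $|V^r|\ls\sigma r$,
\[
F[u_1,p_1]=\mu e_z+\nu\Delta u_1-(V\cdot\na w)e_z-w\p_zV=\mu(e_z+o(1)).
\]
We used that $\sigma hk^c=o(\mu)$.

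The head pressure of this pair is $-H_0-\mu z-1_{\{z>0\}}W(\psi_1)+d$, where
\[
d=1_{\{z>0\}}\big(W(\psi_1)-W(\Phi(s))\big)+wV^z .
\]
For $z>0$ we have $\psi_1-\Phi(s)=\sigma s/(|x|(|x|+z))$. So \eqref{W} gives $|d|+|\p_zd|+|r\p_rd|\ls\sigma hk^c$.

Let $\chi(|x|)$ be a cutoff supported in $(4,11)$ and equal to $1$ on $[5,10]$. Define the new pair by
\[
\psi=s+\chi(\psi_1-s),\qquad u=\mathbf u[\psi],\qquad Q=-H_0-\mu z-1_{\{z>0\}}W(\psi)+\chi d .
\]
It is tame, $u=e_z+o(1)$ and $|u^r|\ls r$. Because $u\cdot\na\psi=0$, formula \eqref{F} gives $F\cdot u=\mu(1+o(1))$. So the pair is still regular. It equals $(u_1,p_1)$ where $\chi=1$, and therefore
\begin{equation}\label{good}
u=e_z+o(1),\quad F=\mu(e_z+o(1))\quad\text{for }5\le|x|\le10,\qquad\int_{|x|=7}|Q|\,dS\ls h\ell^2 .
\end{equation}

\subsection{Dilution of the wake}

We now define the pair in $\mathcal Z_k$. Write $f=f_k$ and $b=k^N$. Here $\p_1,\p_2$ and $\dv$ act in the variable $\xi$, while $\na$ and $\Delta$ act in $x$.

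\emph{The mean profile.} Let $\tau_1\in C_c^\infty(15,16)$ and $\tau_2\in C_c^\infty(16,17)$ be $k^{-1/2}$ times fixed functions, with $\int\tau_i^2dz=1/k$. Let $\Theta_0(\xi,z)$ be the bounded solution of
\[
\p_z\Theta_0=\tau_1^2\p_1^2\Theta_0+\tau_2^2\p_2^2\Theta_0,\qquad\Theta_0=f\ \text{ for }z\le15 .
\]
Then $\Theta_0(\cdot,17)=e^{\Delta_\xi/k}f$. By \eqref{fk}, $\Theta_0$ and its derivatives are negligible for $|\xi|\ge1/16$. For $z\le17$ put
\[
Z=\int_{12}^z\beta(16\xi)\big(\tau_1^2\p_1\Theta_0,\ \tau_2^2\p_2\Theta_0\big)dz' .
\]
For $z\ge18$ let $Z$ be the smooth radial field with $\dv Z=f_k^+-f$. On $[17,18]$ interpolate between these two values by a fixed smooth function of $z$. Then $Z$ and $\Theta:=f+\dv Z$ are supported in $|\xi|\le1/8$. Since $\Theta-\Theta_0$ is negligible together with its derivatives,
\begin{equation}\label{heat}
\p_z\Theta=\tau_1^2\p_1^2\Theta+\tau_2^2\p_2^2\Theta+\text{negligible}.
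\end{equation}

\emph{The oscillations.} For $15<z<16$ put $\varphi=(b/\nu)^{1/2}x_2$ and
\begin{align*}
v&=\ell\sqrt{2\nu}\,\tau_1\,(\p_{x_2},-\p_{x_1},0)\big(\beta(8\xi)\sin\varphi\big),\\
Z'&=\Big(-\sqrt{2/b}\;\tau_1\Theta\cos\varphi+\frac{\tau_1^2}{4b}\,\p_1\Theta\cos2\varphi\Big)e_1 .
\end{align*}
For $16<z<17$ exchange the indices $1$ and $2$. For other $z$ put $v=0$ and $Z'=0$. Let $\Theta'=\dv Z'$. We claim that
\begin{equation}\label{mix}
(\p_z+v\cdot\na-\nu\Delta)(\Theta+\Theta')=O(b^{-1/2}k^c).
\end{equation}
By \eqref{heat} and symmetry it is enough to take $15<z<16$. There
\[
\Theta'=\Theta_1\cos\varphi+\Theta_2\cos2\varphi,\qquad\Theta_1=-\sqrt{2/b}\,\tau_1\p_1\Theta,\qquad\Theta_2=\tau_1^2\p_1^2\Theta/(4b).
\]
For $|\xi|\le1/8$ we have $v\cdot\na=\sqrt{2b}\,\tau_1\cos\varphi\,\p_1$. Up to negligible terms,
\[
-\nu\Delta(\Theta+\Theta')=b\Theta_1\cos\varphi+4b\Theta_2\cos2\varphi .
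\]
The first term on the right cancels $v\cdot\na\Theta$. Next,
\[
v\cdot\na(\Theta_1\cos\varphi)+4b\Theta_2\cos2\varphi=\tau_1^2\p_1^2\Theta\,(-2\cos^2\varphi+\cos2\varphi)=-\tau_1^2\p_1^2\Theta,
\]
which cancels $\p_z\Theta$ by \eqref{heat}. What remains is $\p_z\Theta'+v\cdot\na(\Theta_2\cos2\varphi)=O(b^{-1/2}k^c)$. This proves \eqref{mix}.

\emph{The pair.} Let $\zeta(\xi)$ be a multiple of a fixed radial bump supported in $1/3<|\xi|<1/2$, with $\int\zeta=\int f$. Let $Z_0$ be the smooth radial field with $\dv Z_0=f-\zeta$; it is supported in $|\xi|<1/2$. Take $\eta\in C_c^\infty(13,20)$ equal to $1$ on $[14,19]$. Take a smooth nondecreasing $\vartheta(z)$ equal to $0$ near $12$ and to $8$ near $21$, with $\vartheta'=1$ on $[13,20]$. With $Y=\eta(Z_0+Z)+Z'$, define
\begin{align*}
u&=e_z+v+h\,(\ell\,\p_zY,\,-\dv Y),\\
p&=-\tfrac12-H_1-\mu z-hk^{-2}\vartheta(z)\beta(2\xi)-h\big((1-\eta)\Theta+\eta\zeta\big).
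\end{align*}
The constant $H_1$ is $H_0$ plus the contributions of $E_{k-n},\dots,E_k$. The field $u$ is solenoidal. By the definition of $D_k$, the pair joins $(u_0,p_0)$ smoothly across $\p\mathcal Z_k$. It is tame and axially symmetric without swirl outside
\[
\cK=\{|\xi|\le1/4,\ 15\le z\le18\}.
\]

Outside $\{|\xi|\le1/2,\ 13\le z\le20\}$ we have $u=e_z$ and $F\cdot u\ge\mu$. Inside this set $u=e_z+o(1)$ and $\dv Y=\eta(\Theta-\zeta)+\Theta'$. For $15<z<16$ the field $\p_zY$ is parallel to $e_1$, so transport by it does not differentiate $\varphi$. The analogous statement holds for $16<z<17$. Hence the terms of $F^z$ quadratic in $Y$ are $O(h^2k^c)$. Since $v\cdot\na\zeta=0$, \eqref{mix} gives
\[
F^z=\mu+hk^{-2}+h(\p_z+v\cdot\na-\nu\Delta)(\Theta+\Theta')+O(h^2k^c)=hk^{-2}(1+o(1)).
\]

The horizontal velocity $u'$ is $O(\ell b^{1/2}k^c)$, and its component in the direction of oscillation is $O(\nu^{1/2})$. Therefore
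\[
\nu\Delta u'-u\cdot\na u'=O(\ell b^{3/2}k^c)=o(hk^{-2}).
\]
The horizontal pressure gradient vanishes on $\cK^+=\{|\xi|\le1/3,\ 14\le z\le19\}$. Elsewhere it is $O(hk^c/\ell)$, and there $u'=O(h\ell k^c)$. So it contributes $O(h^2k^c)$ to $F\cdot u$.

We conclude that the pair built so far, now called $(\bar u,\bar p)$, is regular on $\cD_k\setminus\cK$ and aligned on $\cK^+$.

\subsection{Vanes and their boundary layers}

On $\cD_k\setminus\cK$ write $\bar F=F[\bar u,\bar p]=\bar m\bar u+\bar F^\perp$ with $\bar F^\perp\cdot\bar u=0$. Then $\bar m\ge k^{-C}$. The field $\bar F^\perp$ is tame and vanishes on the axis by symmetry. So the pair is aligned for $r\le k^{-C}$, if $C$ is large. It is also aligned on $\cK^+$ and on the shells \eqref{good} of indices $k$ and $k+1$.

Let $T$ be $\bar F^\perp$ times a tame axially symmetric cutoff with values in $[0,1]$. We take the cutoff equal to $1$ outside the sets just listed. We take it to vanish within a distance $k^{-C'}$ of the axis, of $\cK$, and of the shells in \eqref{shell}. Then
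\begin{equation}\label{FT}
\bar F-T=\bar m\big(\bar u+o(|\bar u|)\big),\qquad T=\omega\na\bar\psi,
\end{equation}
where $\bar\psi$ is the stream function of $\bar u$ and $\omega$ is a tame scalar. It remains to remove $T$.

Below, $C_*$ denotes exponents that depend only on the objects constructed so far. We use three small parameters $\lambda$, $1/t_*$ and $d$. Each is a negative power of $k$, chosen small enough in terms of $C_*$ and the preceding ones. Put $s=\lambda/t_*$ and $\epsilon=\nu^2$.

\emph{Step 1. Localization.} Since $\bar u^z>0$, the functions $(z,\bar\psi)$ are coordinates in the meridian half-plane. Take $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and split $\omega$ into the pieces
\[
\omega_{ij}=\omega\,\chi(kz/s-i)\,\chi(\bar\psi/d-j).
\]
The number of nonzero pieces is at most a power of $k$. So we can choose levels $c_{ij}\in[jd,(j+1)d]$ at mutual distances at least $5d_1$, where $d_1<d$ is a negative power of $k$. The vane for $\omega_{ij}$ will lie on the streamline $\bar\psi=c_{ij}$.

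Fix a piece, and let $x_0$ be the meridian point with $z=is/k$ and $\bar\psi=c_{ij}$. Near $x_0$ use the tame coordinates
\[
l=(x-x_0)\cdot\bar u(x_0)/|\bar u(x_0)|,\qquad \sigma=\bar\psi-c_{ij}.
\]
The piece is supported in $|l|\le s/2$, $|\sigma|\le2d$. All changes made for it will be supported in $|l|\le3\lambda$, $|\sigma|\le3d$. Put $a=\bar u\cdot\na l$ and $e=\mathbf u[l]$. Then $e\cdot\na l=0$ and $e\cdot\na\sigma=-a$. For small $\lambda$, the quantities $\bar u$, $e$, $a$ and $\na\sigma$ have relative variation $o(1)$ on this set. In particular $a>0$, the angle between $e$ and $\bar u$ is $\pi/2+o(1)$, and
\begin{equation}\label{frame}
\na\sigma=-\alpha\big(e+o(|e|)\big),\qquad\alpha:=(|\na\sigma|^2/a)(x_0).
\end{equation}
For any stream function $\Phi(l,\sigma)$ we have
\begin{equation}\label{chain}
\mathbf u[\Phi]=\Phi_\sigma\bar u+\Phi_le,\qquad\mathbf u[\Phi]\cdot\na=a(\Phi_\sigma\p_l-\Phi_l\p_\sigma).
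\end{equation}

\emph{Step 2. The boundary layer profile.} Let $G(y)=\exp(-y^2)$ and $I(y)=\int_0^yG$. The function $y(y-I)$ is nonnegative, and it is $\gtrsim y^2$ for $|y|\ge1/2$. So there are absolute constants $L,c_1>0$ with
\begin{equation}\label{pos}
(2-4y^2)/L+y(y-I)\ge4c_1(1+y^2).
\end{equation}
Fix a number $t_0$ and a smooth $A_1:\R\to[0,1]$ with the following properties: $A_1=0$ for $t\le1$, $A_1=1$ on $[t_0-1,t_0+1]$, $A_1$ is a multiple of $t^{-c_1}$ for large $t$, and $-c_1A_1\le tA_1'\le c_1$. Put
\begin{gather*}
t=t_0+l/s,\qquad A(t)=(1-\epsilon^2)A_1(t)\beta(t/t_*),\qquad \delta(t)=(L\alpha s\nu t)^{1/2},\qquad y=\sigma/\delta,\\
\Phi^0=\sigma-A\delta I(y),\qquad g=\Phi^0_\sigma=1-AG(y)\ge\epsilon^2 ,
\end{gather*}
with $\Phi^0=\sigma$ for $t\le1$. Primes on $A$ and $\delta$ denote $t$-derivatives. We have
\[
s\Phi^0_l=-A'\delta I-A\delta'(I-yG).
\]
Now $|A'|\ls(1-A)^{1/2}$, because $1-A\ge0$ and $A''$ is bounded. Also $|I|\ls\min(|y|,1)$, $|I-yG|\ls\min(|y|^3,1)$ and $g\gtrsim1-A+\min(y^2,1)$. Hence
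\begin{equation}\label{normal}
|\Phi^0_l|\le\nu^{1/2}k^Cg .
\end{equation}

Direct differentiation gives, for the Prandtl expression $\mathcal P$,
\begin{align}
\mathcal P&:=\nu|\na\sigma|^2g_{\sigma\sigma}-a(gg_l-\Phi_l^0g_\sigma)\notag\\
&=\frac{aG}{st}\Big\{\frac{|\na\sigma|^2}{a\alpha}\,\frac{A(2-4y^2)}L+Ay(y-AI)+tA'(1-AG-2AyI)\Big\}.\label{Pr}
\end{align}
Here $|\na\sigma|^2/(a\alpha)=1+o(1)$. The factor $1-AG-2AyI$ lies in $[-2Ay^2,1]$, and
\[
-c_1A-Ct_*^{-c_1}1_{\{t\ge t_*\}}\le tA'\le c_1 .
\]
By \eqref{pos}, the braces in \eqref{Pr} are at least $c_1A-Ct_*^{-c_1}1_{\{t\ge t_*\}}$. Since $A=0$ for $t\ge2t_*$, our choice of $t_*$ gives
\begin{equation}\label{Plow}
\mathcal P\ge\frac{c_1a}{2\lambda}AG-\frac{Ca}{\lambda}t_*^{-c_1}=\frac{c_1a}{2\lambda}AG-o(\bar m).
\end{equation}

\emph{Step 3. The pressure jump and the leak through the vane.} Let $J(l)=\int\omega_{ij}(l,\sigma)\,d\sigma$, which is supported in $|t-t_0|\le1/2$. Define
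\begin{align*}
S&=1_{\{\sigma>0\}}+\beta(\sigma/d_1)\Big(\frac12+\frac1\pi\arctan\frac y\epsilon-1_{\{\sigma>0\}}\Big),\\
P_{ij}&=\int_{-\infty}^\sigma\omega_{ij}(l,\sigma')\,d\sigma'-JS .
\end{align*}
The function $P_{ij}$ is smooth and compactly supported. On the support of $J$ we have $|S|+s|S_l|\ls1$, so
\begin{equation}\label{gradP}
\na P_{ij}=\omega_{ij}\na\sigma-JS_\sigma\na\sigma+O(k^{C_*}d/s).
\end{equation}
At most $Ck$ of these supports meet at a point. By the choice of $d$, the errors in \eqref{gradP} sum to $o(\bar m|\bar u|)$.

The pressure jump will be matched by a small flux $q$ through the vane. Put
\[
\mathcal P_0=\frac{2a(x_0)}{Lst},\qquad q(l)=-\frac{\epsilon\alpha J}{\pi\delta\mathcal P_0},\qquad\Gamma(l)=\beta(t/t_*)\int_{-\infty}^lq\,dl' .
\]
The function $\Gamma$ and each of its derivatives are $O(\nu^{3/2}k^C)$. Replace the stream function $c_{ij}+\sigma$ by
\[
c_{ij}+\sigma+\beta(\sigma/d_1)\big(\Phi^0-\sigma+\Gamma\big).
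\]
For different pieces these changes have disjoint supports, by the choice of the $c_{ij}$. Make all of them, call the resulting velocity $u$, and put $p=\bar p+\sum P_{ij}$.

\emph{Step 4. Alignment.} Where $d_1\le|\sigma|\le2d_1$, both $JS_\sigma$ and all derivatives of $u-\bar u$ are negligible. So outside the layers $|\sigma|\le d_1$, alignment follows from \eqref{FT} and \eqref{gradP}.

Inside a layer, $u=g\bar u+(\Phi^0_l+\Gamma_l)e$. Each $\sigma$-derivative costs a factor $\nu^{-1/2}k^C$, and each $l$-derivative a factor $k^C$. By \eqref{chain}, up to terms $O(\nu^{1/2}k^C)$,
\[
\nu\Delta u=\nu|\na\sigma|^2g_{\sigma\sigma}\bar u,\qquad u\cdot\na u=a(gg_l-\Phi_l^0g_\sigma)\bar u+g^2\,\bar u\cdot\na\bar u .
\]
With \eqref{FT} and \eqref{gradP} this gives
\begin{equation}\label{total}
F[u,p]=(\mathcal P+\bar m)\bar u+(1-g^2)\,\bar u\cdot\na\bar u+JS_\sigma\na\sigma+o(\bar m|\bar u|).
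\end{equation}
By \eqref{Plow}, $\mathcal P+\bar m\gtrsim aAG/\lambda+\bar m$. Since $1-g^2\le2AG$, the choice of $\lambda$ makes the second term of \eqref{total} $o((\mathcal P+\bar m)|\bar u|)$. So is the last term. Also, on the support of $J$,
\[
S_\sigma=\frac{\epsilon}{\pi\delta(\epsilon^2+y^2)} .
\]

Suppose first that $|t-t_0|\ge1$ or $|y|\ge\nu^{1/2}$. Then $JS_\sigma$ is negligible. Moreover $g\gtrsim\nu$ wherever $\Gamma_l\ne0$, so $\Gamma_l/g$ is negligible. By \eqref{normal}, $u/g-\bar u$ is negligible as well. Thus both $u$ and $F$ make an angle $o(1)$ with $\bar u$.

Suppose now that $|t-t_0|\le1$ and $|y|\le\nu^{1/2}$. Then $A=1-\epsilon^2$ and $\Gamma_l=q$. Also $g=(\epsilon^2+y^2)(1+o(1))$, and $\mathcal P+\bar m=\mathcal P_0(1+o(1))$ by \eqref{Pr}. From \eqref{frame}, \eqref{normal} and the definition of $q$,
\[
\frac F{\mathcal P_0}=\bar u+\frac qg\,e+o\Big(|\bar u|+\Big|\frac qg\,e\Big|\Big),\qquad \frac ug=\bar u+\frac qg\,e+o(|\bar u|).
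\]
Because $\bar u$ and $e$ are nearly orthogonal, the pair is aligned here too.

\subsection{Conclusion}

Carry out these constructions for all $k\ge k_0$ and return to the original units. We obtain a smooth pair $(u_*,p_*)$ on $\R^3$ that is aligned everywhere. Put
\[
m=\frac{F\cdot u_*}{|u_*|^2},\qquad F^\perp=F-mu_*,\qquad M_*=mI+\frac{F^\perp\otimes u_*+u_*\otimes F^\perp}{|u_*|^2},
\]
where $I$ is again the identity matrix. Then $M_*u_*=F$, and \eqref{Br} holds if $k_0$ is large. The vanes do not meet the shells $6R_k\le|x|\le9R_k$. There $m=(1+o(1))\mu U_k/R_k$ by \eqref{good}. This gives \eqref{shell}, because $\mu U_kR_k=\mu/\nu\to\infty$.

For $R_k\le|x|\le R_{k+1}$ we have $|u_*|\ls U_k\ls k^{3N+2}|x|^{-2/3}$ and $k\le\log|x|$. So \eqref{decay} holds with $\gamma=3N+2$. Finally, by \eqref{F}, \eqref{good} and \eqref{par},
\begin{align*}
\int_{B_{7R_k}}\big(|\na u_*|^2+M_*u_*\cdot u_*\big)&=\int_{\p B_{7R_k}}\Big(\na\frac{|u_*|^2}2-Qu_*\Big)\cdot\frac x{|x|}\,dS\\
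&\ls U_k^3R_k^2(\nu k^C+h\ell^2)\ls1 .
\end{align*}
The integrand on the left is nonnegative, so its integral over $\R^3$ is finite. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{sup}. Away from $\overline\Sigma$ the domain and the coefficients do not depend on $\ve$. There the convergence statements follow from the $H^1$ bound and standard regularity theory.

Write $v=u^\ve$, which is bounded for each $\ve$, and put $d_j=\|\na v\|_{L^2(B(x_j,4a_j))}$. Let $\rho$ be less than a tenth of the distance from $\overline\Sigma$ to $\cO\cup\cC$, and let $\ve$ be small in terms of $\rho$. Constants implied by $\ls$ are absolute. Constants $C'$ may depend on $k$, but not on $\ve$ or $\rho$. Fix $x_0$ within distance $\rho$ of $\Sigma$. We claim that
\begin{equation}\label{A1}
|v(x_0)|\ls b:=\rho^{-3}\int_{B(x_0,3\rho)}|v|+C'\rho^{1/2}\big(1+\|v\|_{L^\infty(B)}\big).
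\end{equation}

Let $x\in B(x_0,\rho)$ lie outside all the balls $B(x_j,3a_j)$. Let $\Phi$ be the truncation at radius $\rho$ of the Stokeslet with pole $x$ and unit direction $e$. Then $|\na^i\Phi|\ls|\cdot-x|^{-1-i}$, and
\[
\Big|v(x)\cdot e-\int\na v:\na\Phi\Big|\ls\rho^{-3}\int_{B(x,2\rho)}|v| .
\]
Let $\Phi_j^\flat$ be the truncation of $\Phi$ about $x_j$ at radius $a_j$. It satisfies $\|\na\Phi_j^\flat\|_{L^2}\ls a_j^{1/2}/|x-x_j|$. Since $v$ is $C^1$ near $x$, we may test the equation with $\Phi-\sum_j\Phi_j^\flat$:
\[
\int\na v:\na\Phi=\int v\otimes v:\na\Phi-\int_{B\setminus B_{r_k}}Mv\cdot\Phi+\sum_j\int(\na v-v\otimes v):\na\Phi_j^\flat .
\]
By the $L^6$ bound on $v$, the first two terms on the right are at most $C'\rho^{1/2}(1+\|v\|_{L^\infty})$. By \eqref{L4}, the $j$-th term of the sum is $\ls a_j^{1/2}d_j/|x-x_j|$. Further, $\sum d_j^2\le C'$, and the sum of $a_j/|x-x_j|^2$ over $\ve/2\le|x-x_j|\le3\rho$ is at most $C'\rho$. Therefore
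\begin{equation}\label{A2}
|v(x)|\ls b+a_j^{1/2}d_j/|x-x_j| ,
\end{equation}
where the last term is present only if $|x-x_j|<\ve/2$ for some $j$, necessarily unique.

It remains to treat the case $|x_0-x_j|<\ve/2$. Fix $L\ge8$. The field $a_jv(x_j+a_j\,\cdot)$ solves the Navier--Stokes equations in $B_{5L}\setminus K(e_j)$ and vanishes on $K(e_j)$. Its $H^1$ norm tends to zero with $\ve$, uniformly in $j$. So it obeys the local estimates of the Stokes system, both in the interior and at the boundary.

Let $s$ be the supremum of $|v|$ on $La_j/2\le|x-x_j|\le4La_j$. Then $La_js\to0$, and $|\na v|\ls s/(La_j)$ on $La_j\le|x-x_j|\le2La_j$. Testing the equation with the truncation of $v$ at radius $La_j$ gives
\[
d_j^2\ls La_js^2(1+La_js)\ls La_js^2 .
\]
By \eqref{A2}, $s\ls b+d_j/(La_j^{1/2})$. Hence $d_j\ls(La_j)^{1/2}b+L^{-1/2}d_j$. For a large absolute $L$ we get $d_j\ls a_j^{1/2}b$. If $|x_0-x_j|\ge3a_j$, then \eqref{A1} follows from \eqref{A2}. Otherwise it follows from the local estimate $\sup_{B(x_j,3a_j)}|v|\ls a_j^{-1/2}d_j$.

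First take $\rho$ small in \eqref{A1}. Together with the convergence away from $\overline\Sigma$, this shows that $\|v\|_{L^\infty(B)}$ stays bounded as $\ve\to0$. Then \eqref{A1} gives, for every small $\rho$,
\[
|v(x_0)|\ls\sup_{B(x_0,3\rho)}|u|+C'\rho^{1/2}+o(1)\qquad(\ve\to0),
\]
uniformly in $x_0$. Since $u$ is uniformly continuous on $\overline B$, the lemma follows. \qed

\end{document}
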